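\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\db}{\overline{\partial}}
\newcommand{\LF}{\Delta^{\mathcal{F}}}
\newcommand{\KF}{\Delta^{\mathcal{F}}_{\overline{\partial}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}

\title{\bf On the Laplacians of compact complex spaces:\\ a proof by coordinate projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent On a compact irreducible Hermitian complex space of dimension $v$, Bei proved a Sobolev embedding theorem and showed that the Friedrichs extensions of the scalar Laplace-Beltrami and Hodge-Kodaira operators have discrete spectrum, with eigenvalues growing at least like $k^{1/v}$ and heat trace $O(t^{-v})$. We give a short elementary proof of all these results. Coordinate projections reduce them to a flat manifold spread over $\RR^{2v}$, where it suffices to sum over fibres and to average over translations. Neither the Michael-Simon inequality, nor heat kernel estimates, nor resolution of singularities is used.
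\end{abstract}

\tableofcontents

\section*{Introduction}

The regular part of a singular projective variety, or of a singular compact Hermitian complex space $(X,h)$, is an incomplete manifold whose curvature is usually unbounded. The spectral theory of closed manifolds therefore does not apply to it, even for the two scalar operators
$$\Delta=d^td,\qquad \Delta_{\db}=\db^t\db\qquad\text{on } C^\infty_c(\reg(X)).$$
Spectral questions on such spaces have been studied in \cite{Nag}, \cite{Gro}, \cite{Pati}, \cite{LT}, \cite{Bei17}, \cite{Bei} and \cite{GPSS}, among other places. The purpose of this paper is to give a simpler proof of the main results of Bei \cite[Th.~0.1--0.4]{Bei}, which we group into three statements. Throughout, $(X,h)$ is a compact and irreducible Hermitian complex space of complex dimension $v\geq1$, with arbitrary singularities, and $M:=\reg(X)$ carries the metric $h$.

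The first section fixes the notation and proves two propositions on smooth manifolds. The second section proves the theorems, beginning with the Sobolev embedding.

\begin{teo}\label{sobolev}
The following properties hold.
\begin{enumerate}
\item $W^{1,2}_0(M)=W^{1,2}(M)$.
\item If $v>1$, then $W^{1,2}(M)$ embeds continuously in $L^{\frac{2v}{v-1}}(M)$.
\item $W^{1,2}(M)$ embeds compactly in $L^2(M)$.
\end{enumerate}
\end{teo}

Next comes the Laplace-Beltrami operator.

\begin{teo}\label{beltrami}
The Friedrichs extension $\LF$ of $\Delta$ has discrete spectrum $0=\lambda_1<\lambda_2\leq\lambda_3\leq\dots$, and
\begin{equation}\label{core}
\{f\in C^\infty(M):\ f,\ df \text{ and } d^tdf \text{ are square integrable}\}
\end{equation}
is a core for it. Moreover $\liminf_{k\to\infty}\lambda_kk^{-1/v}>0$, the operator $e^{-t\LF}$ is trace class for every $t>0$, and there is $C>0$ such that
$$\Tr(e^{-t\LF})\leq C\vol_h(M)\,t^{-v},\qquad 0<t\leq1.$$
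\end{teo}

The last statement concerns the Hodge-Kodaira Laplacian.

\begin{teo}\label{kodaira}
There are $a,b>0$ such that
\begin{equation}\label{garding}
\|df\|^2_{L^2}\leq a\|f\|^2_{L^2}+b\|\db f\|^2_{L^2},\qquad f\in C^\infty_c(M).
\end{equation}
Furthermore:
\begin{enumerate}
\item $\DD(\db_{\min})=W^{1,2}(M)$ with equivalent norms. Thus $\DD(\db_{\min})$ embeds compactly in $L^2(M)$ and, if $v>1$, continuously in $L^{\frac{2v}{v-1}}(M)$.
\item The Friedrichs extension $\KF$ of $\Delta_{\db}$ has discrete spectrum $0=\mu_1<\mu_2\leq\mu_3\leq\dots$.
\item For every pair $a,b>0$ satisfying \eqref{garding}, every $k$ and every $t>0$,
$$\mu_k\leq\lambda_k\leq a+b\mu_k,\qquad e^{-at}\Tr(e^{-tb\KF})\leq\Tr(e^{-t\LF})\leq\Tr(e^{-t\KF}).$$
\item $\liminf_{k\to\infty}\mu_kk^{-1/v}>0$, the operator $e^{-t\KF}$ is trace class for every $t>0$, and there is $C>0$ such that $\Tr(e^{-t\KF})\leq C\vol_h(M)\,t^{-v}$ for $0<t\leq1$.
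\end{enumerate}
\end{teo}

For projective varieties with the Fubini-Study metric, Th.~\ref{sobolev} and Th.~\ref{beltrami} go back to Li and Tian \cite{LT}, whose method is a comparison of heat kernels. Bei's proof of the general case, written for $v>1$, imports four results:
\begin{itemize}
\item the parabolicity of $M$, for which see \cite{Rup16};
\item the Sobolev inequality of Michael and Simon on minimal submanifolds \cite{MS};
\item the heat kernel bound that follows from a Sobolev inequality, see \cite{CL} and \cite{Bei17};
\item the equality $\ker(\db_{\min})=\CC$, taken from the $L^2$-$\db$-cohomology theory of \cite{PS} and \cite{Rup14}.
\end{itemize}
Brendle \cite{Bre} has since given a short proof of the second item by means of an auxiliary Neumann problem, but this does not affect the other three. Guo, Phong, Song and Sturm \cite{GPSS} treat much more singular metrics on normal K\"ahler spaces through Green's function estimates on a resolution, with a Sobolev exponent that may be smaller.

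The proof below quotes none of these results. In a local embedding $X\subset\CC^N$ we project onto each coordinate plane $\CC^v$, delete the critical points, and replace the metric by the pull-back of the Euclidean one. The resulting flat volume forms add up to the original one, the Dirichlet integral of each piece is at most the original one, and the deleted sets can be cut off without increasing it. On the flat pieces, Euclidean arguments give the Sobolev inequality and the eigenvalue bound directly and independently of each other. The projections need not be proper, and no bound on their number of sheets is required. All we use about the singularities is that $\sing(X)$ is analytic and that the volume is finite.

Several ingredients are borrowed. The decomposition of the volume is Wirtinger's formula \cite[Ch.~0.2]{GH}. The monotonicity \eqref{monotone} is familiar in $L^2$-theory; compare \cite[Sec.~2]{Rup16}. Plurisubharmonic cut-off functions come from the extension theory of positive currents, see Sibony \cite{Sib}, and their relevance to parabolicity is recorded in \cite{Rup16}. Prop.~\ref{flat} adapts Kato's inequality, the averaging in the Kolmogorov-Riesz compactness criterion, and the use of Bessel's inequality in \cite{LY}. Our proof of $\mu_2>0$ is a variant of the truncation proof of the weak maximum principle \cite[Th.~8.1]{GT}. The use of a partition of unity, the proof of \eqref{garding} and the min-max comparison of $\lambda_k$ with $\mu_k$ follow \cite{Bei}. What this paper contributes is the reduction to the flat case and the resulting proof.

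\section{Background material}

Manifolds have no boundary and may be incomplete or disconnected. Functions are complex valued unless otherwise stated. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|$ for the $L^2$ norm, indicating the metric by a subscript when needed. On a Riemannian manifold $Y$, the space $W^{1,2}(Y)$ consists of the $f\in L^2$ whose distributional differential is in $L^2$, and $W^{1,2}_0(Y)$ is the closure of $C_c^\infty(Y)$ in it. By mollification, $W^{1,2}_0(Y)$ contains every compactly supported element of $W^{1,2}(Y)$. Quasi-isometric metrics define the same spaces, with equivalent norms.

We use interior elliptic regularity, the maximum principle for holomorphic functions, and the following textbook facts. See \cite{GT} for (A), \cite{Dem} and \cite{GH} for (B) and (C), and \cite{Sch} for (D).

\begin{itemize}
\item[(A)] If $n>2$, then $\|F\|_{\frac{2n}{n-2}}\leq S_n\|dF\|$ for all compactly supported Lipschitz functions $F$ on $\RR^n$.

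\item[(B)] On a K\"ahler manifold $\Delta u=2\Delta_{\db}u$, and this is a negative multiple of the trace of $i\partial\db u$. Thus holomorphic functions are harmonic, and $\Delta u\leq0$ if $u$ is smooth and plurisubharmonic. An example of such a $u$ is $\eta(\log|g|)$, where $g$ is a holomorphic map to $\CC^m\setminus\{0\}$ and $\eta$ is smooth, convex and nondecreasing.

\item[(C)] The singular locus of a reduced complex space is a nowhere dense analytic subset. If $A$ is a pure-dimensional analytic subset of an open set $\Omega\subset\CC^N$, then $\reg(A)\cap K$ has finite volume for every compact $K\subset\Omega$ (Lelong).

\item[(D)] Let $P$ be $d$ or $\db$ on $C_c^\infty$, and let $P_{\min}$ be its closure in $L^2$, whose domain $\DD(P_{\min})$ carries the graph norm. The Friedrichs extension of $P^tP$ is the self-adjoint operator associated with the form $\|Pf\|^2$ on $\DD(P_{\min})$. Its domain is $\{f\in\DD(P_{\min}):P^tPf\in L^2\}$. It has discrete spectrum if and only if $\DD(P_{\min})\hookrightarrow L^2$ is compact. In that case its $k$-th eigenvalue is $\min_E\max_{0\neq f\in E}\|Pf\|^2/\|f\|^2$, where $E$ runs over the $k$-dimensional subspaces of $\DD(P_{\min})$.
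\end{itemize}

The first proposition will remove both the singularities of $X$ and the critical points of the projections.

\begin{prop}\label{cutoff}
Let $Y$ be a K\"ahler manifold and let $g:Y\to\CC^m$ be holomorphic with $0<|g|\leq1$. Let $f\in W^{1,2}(Y)$ be such that $\supp(f)\cap\{|g|\geq\delta\}$ is compact for every $\delta>0$. Then $f\in W_0^{1,2}(Y)$.
\end{prop}

\begin{proof}
We may assume that $f$ is real. Fix a smooth convex nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,-1]$ and $\eta(0)=1$, and put $u_j:=\eta(j^{-1}\log|g|)$. Then $0\leq u_j\leq1$, $u_j\to1$ pointwise, and $\Delta u_j\leq0$ by (B). As $u_j$ vanishes where $|g|\leq e^{-j}$, the functions $u_jf\in W^{1,2}$ and $u_jf^2\in W^{1,1}$ have compact support. Expanding the square and integrating by parts gives
$$\|d(u_jf)\|^2=\int_Yu_j^2|df|^2+\int_Y\langle du_j,d(u_jf^2)\rangle=\int_Yu_j^2|df|^2+\int_Yu_jf^2\,\Delta u_j\leq\|df\|^2.$$
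So $(u_jf)$ is bounded in the Hilbert space $W_0^{1,2}(Y)$ and has a weakly convergent subsequence there. The limit is $f$, because $u_jf\to f$ in $L^2$.
\end{proof}

A \emph{Riemann domain} over $\RR^n$ is a manifold $Y$ together with a local diffeomorphism $\pi:Y\to\RR^n$. We always give it the pull-back of the Euclidean metric.

\begin{prop}\label{flat}
Let $Y$ be a Riemann domain over $\RR^n$ of finite volume.
\begin{enumerate}
\item If $n>2$, then $\|f\|_{\frac{2n}{n-2}}\leq S_n\|df\|$ for all $f\in W_0^{1,2}(Y)$.
\item Let $\Lambda>0$ and let $E\subset W_0^{1,2}(Y)$ be a subspace on which $\|df\|^2\leq\Lambda\|f\|^2$. Then $\dim E\leq C_n\vol(Y)\Lambda^{n/2}$, where $C_n$ depends only on $n$.
\end{enumerate}
\end{prop}

\begin{proof}
For the \emph{first property} it suffices to consider $f\in C_c^\infty(Y)$. Put
$$F(y):=\Big(\sum_{\pi(x)=y}|f(x)|^2\Big)^{1/2},\qquad y\in\RR^n.$$
A fibre $\pi^{-1}(y_0)$ meets the compact set $\supp(f)$ in finitely many points. Choose disjoint neighbourhoods of them on which $\pi$ is injective, with inverses $\sigma_1,\dots,\sigma_l$. The rest of $\supp(f)$ has compact image not containing $y_0$, so near $y_0$ the function $F$ is the length of the smooth vector $(f\circ\sigma_1,\dots,f\circ\sigma_l)$. Hence $F$ is Lipschitz with compact support, and $|dF(y)|^2\leq\sum_{\pi(x)=y}|df(x)|^2$ almost everywhere. With $p=\frac{2n}{n-2}\geq2$ we also have $\sum_{\pi(x)=y}|f(x)|^p\leq F(y)^p$. Integrating in $y$ and using (A),
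$$\|f\|_p\leq\|F\|_p\leq S_n\|dF\|\leq S_n\|df\|.$$

We turn to the \emph{second property}. For $w\in\RR^n$, lift the constant vector field $w$ to $Y$, and let $\Phi_w(x)$ be the position at time $1$ of the integral curve starting at $x$. This is defined and smooth on an open set of pairs $(x,w)$, and $\pi(\Phi_w(x))=\pi(x)+w$. Therefore both $w\mapsto\Phi_w(x)$ and $x\mapsto\Phi_w(x)$ are local isometries on their domains. The first is injective by the same formula, and the second because $\Phi_{-w}$ inverts it. So both preserve volume. Put $\tau_wf(x):=f(\Phi_w(x))$ where this is defined, and $\tau_wf(x):=0$ elsewhere. Then $\|\tau_wf\|\leq\|f\|$.

Let $f\in C_c^\infty(Y)$. An integral curve that ceases to exist at a finite time stays outside the compact set $\supp(f)$ as that time is approached. Thus, for every $x$, the function $t\mapsto\tau_{tw}f(x)$ is smooth on all of $[0,1]$, and
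$$|\tau_wf-f|\leq|w|\int_0^1\tau_{tw}|df|\,dt.$$
Taking $L^2$ norms yields $\|\tau_wf-f\|\leq|w|\,\|df\|$. By density this holds for all $f\in W_0^{1,2}(Y)$.

Now let $B\subset\RR^n$ be the ball of radius $r=\frac1{2\sqrt\Lambda}$ centred at $0$, let $|B|$ be its volume, and set
$$Tf(x):=\frac1{|B|}\int_B\tau_wf(x)\,dw=\frac1{|B|}\int_{B_x}f,$$
where $B_x\subset Y$ consists of the points $\Phi_w(x)$, $w\in B$, that are defined. Note that $\vol(B_x)\leq|B|$. Let $f_1,\dots,f_k\in E$ be orthonormal in $L^2$. On the one hand $\|Tf_j-f_j\|\leq r\|df_j\|\leq\frac12$, so $\|Tf_j\|\geq\frac12$. On the other hand Bessel's inequality, applied to the indicator function of $B_x$, gives $\sum_j|Tf_j(x)|^2\leq|B|^{-1}$ for every $x$. Therefore
$$\frac k4\leq\sum_{j=1}^k\|Tf_j\|^2\leq\frac{\vol(Y)}{|B|}.$$
Since $|B|$ is a dimensional constant times $\Lambda^{-n/2}$, this is the required bound.
\end{proof}

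\section{Main results}

We begin with the reduction to the flat case. Let $Z\subset\CC^N$ be a $v$-dimensional complex submanifold, not necessarily closed, with the metric $\kappa$ induced by the Euclidean one. For each $I\subset\{1,\dots,N\}$ with $v$ elements let $\pi_I:Z\to\CC^v$ be the projection $z\mapsto(z_i)_{i\in I}$. Let $Z_I\subset Z$ be the open set, possibly empty, where $d\pi_I$ is invertible. Then $(Z_I,\pi_I)$ is a Riemann domain over $\RR^{2v}$, whose flat metric we call $e_I$. The disjoint union $\widehat Z:=\bigsqcup_I(Z_I,e_I)$ is again a Riemann domain. For a function $f$ on $Z$, let $Rf$ be the function on $\widehat Z$ that equals $f|_{Z_I}$ on each $Z_I$.

\begin{prop}\label{project}
We have $\vol(\widehat Z)=\vol(Z)$ and $\|Rf\|_p=\|f\|_p$ for $1\leq p<\infty$. Moreover $R$ maps $W_0^{1,2}(Z)$ continuously into $W_0^{1,2}(\widehat Z)$.
\end{prop}

\begin{proof}
Let $\zeta$ be local holomorphic coordinates on $Z$, let $A$ be the $N\times v$ matrix $\partial z/\partial\zeta$, and let $A_I$ be the square matrix formed by its rows in $I$. The volume densities of $\kappa$ and $e_I$ are $\det(A^*A)$ and $|\det A_I|^2$, and $Z_I$ is locally the set $\{\det A_I\neq0\}$. So the first two assertions follow from the Cauchy-Binet formula $\det(A^*A)=\sum_I|\det A_I|^2$.

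Next, $e_I\leq\kappa$ and both metrics are Hermitian. At a point of $Z_I$ choose a $\kappa$-unitary basis in which $e_I$ is diagonal, with entries $a_1,\dots,a_v\in(0,1]$. There $\dvol_{e_I}=a_1\cdots a_v\dvol_\kappa$ and $|df|^2_{e_I}\leq(\min_ja_j)^{-1}|df|^2_\kappa$. Since $a_1\cdots a_v\leq\min_ja_j\leq 1$, we obtain
\begin{equation}\label{monotone}
\dvol_{e_I}\leq\dvol_\kappa,\qquad|df|^2_{e_I}\dvol_{e_I}\leq|df|^2_\kappa\dvol_\kappa.
\end{equation}
Hence $R:W^{1,2}(Z)\to W^{1,2}(\widehat Z)$ is continuous, and $W_0^{1,2}(Z_I,\kappa)\subset W_0^{1,2}(Z_I,e_I)$.

It remains to check that $f|_{Z_I}\in W_0^{1,2}(Z_I,\kappa)$ when $f\in C_c^\infty(Z)$. By a partition of unity we may assume that $f$ has compact support in a coordinate ball $D$ on which $A$ is bounded. Then Prop.~\ref{cutoff} applies on $(D\cap Z_I,\kappa)$, with $g$ a small positive multiple of $\det A_I$.
\end{proof}

We now pass to $X$. Irreducibility means that $X$ is reduced and $M$ is connected. That $(X,h)$ is Hermitian means that each point $x\in X$ has a neighbourhood which can be identified with a closed analytic subset of a polydisc in some $\CC^N$, in such a way that $h$ is induced by a smooth Hermitian metric on the polydisc. From here on $C$ and $c$ denote positive constants depending only on $(X,h)$ and on the choices made in the next paragraph.

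Intersect such a neighbourhood with a small ball centred at $x$, and call the result $U$. On $\reg(U)$ the metric $h$ is quasi-isometric to the K\"ahler metric $\kappa$ induced by the Euclidean one. By (C), $\reg(U)$ has finite volume and equals $\{g\neq0\}$ for some holomorphic $g:U\to\CC^m$ with $|g|\leq1$. Take a smooth function $\beta\geq0$ with compact support in the ball and $\beta(x)>0$. Its restriction to $U$, extended by zero, is continuous on $X$ and smooth with bounded differential on $M$. By compactness we can select finitely many such data $(U_i,\kappa_i,g_i,\beta_i)$ with $\sum_i\beta_i\geq c$ on $X$. Put
$$M_i:=\reg(U_i),\qquad\theta_i:=\beta_i\Big/\sum_j\beta_j.$$
Then $\theta_i\geq 0$, $\sum_i\theta_i=1$, each $\theta_i$ has compact support in $U_i$, and $|d\theta_i|\leq C$ on $M$. Also $\vol_h(M)<\infty$.

\begin{proof}[Proof of Th.~\ref{sobolev}]
Let $f\in W^{1,2}(M)$. For $\delta>0$ the set $\supp(\theta_i)\cap\{|g_i|\geq\delta\}$ is a compact subset of $M_i$. So Prop.~\ref{cutoff} gives
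\begin{equation}\label{local}
\theta_if\in W_0^{1,2}(M_i,\kappa_i)\subset W_0^{1,2}(M).
\end{equation}
Summing over $i$ proves the \emph{first property}.

Apply Prop.~\ref{project} to each $(M_i,\kappa_i)$. The disjoint union $Y:=\bigsqcup_i\widehat{M_i}$ is a Riemann domain over $\RR^{2v}$ of finite volume. Let $Jf$ be the function on $Y$ that equals $R(\theta_if)$ on $\widehat{M_i}$. By \eqref{local} this defines a continuous linear map $J:W^{1,2}(M)\to W_0^{1,2}(Y)$. Since $f=\sum_i\theta_if$ and $R$ preserves $L^p$ norms, we have
\begin{equation}\label{transfer}
\|f\|_p\leq C\|Jf\|_p\quad(1\leq p<\infty),\qquad\|d(Jf)\|^2\leq C\big(\|f\|^2+\|df\|^2\big).
\end{equation}
The \emph{second property} follows from \eqref{transfer} and the first part of Prop.~\ref{flat}.

For $\lambda\geq0$ let $E_\lambda$ be the range of the spectral projection of $\LF$ for the interval $[0,\lambda]$. Every $f\in E_\lambda$ lies in $W^{1,2}(M)$ and satisfies $\|df\|^2\leq\lambda\|f\|^2$. By \eqref{transfer}, $J$ is injective and $\|d(Jf)\|^2\leq C(1+\lambda)\|Jf\|^2$ for $f\in E_\lambda$. The second part of Prop.~\ref{flat} gives
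\begin{equation}\label{count}
\dim E_\lambda\leq C(1+\lambda)^v.
\end{equation}
In particular $\LF$ has discrete spectrum, which by (D) is the \emph{third property}.
\end{proof}

The estimate \eqref{count} already contains most of the second theorem.

\begin{proof}[Proof of Th.~\ref{beltrami}]
Discreteness has just been proved. As $M$ is connected and has finite volume, the kernel of $\LF$, namely $\{f\in W^{1,2}(M):df=0\}$, is the space of constants. Thus $0=\lambda_1<\lambda_2$. Taking $\lambda=\lambda_k$ in \eqref{count} gives $\lambda_k\geq ck^{1/v}-1$. Hence for every $t>0$
\begin{equation}\label{trace}
\Tr(e^{-t\LF})=\sum_{k\geq1}e^{-t\lambda_k}\leq e^t\int_0^\infty e^{-cts^{1/v}}ds=e^t\,v!\,(ct)^{-v}.
\end{equation}
Since $0<\vol_h(M)<\infty$, this is the stated bound when $t\leq1$. Finally, the space \eqref{core} lies in $\DD(\LF)$ by (D) and the equality $W^{1,2}(M)=W^{1,2}_0(M)$. By elliptic regularity it contains all the eigenfunctions, whose span is a core. So it is a core as well.
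\end{proof}

We conclude with the Hodge-Kodaira Laplacian.

\begin{proof}[Proof of Th.~\ref{kodaira}]
Let $f\in C_c^\infty(M)$. By (B) we have $\|d(\theta_if)\|^2_{\kappa_i}=2\|\db(\theta_if)\|^2_{\kappa_i}$, and so
$$\|df\|\leq\sum_i\|d(\theta_if)\|\leq C\sum_i\|\db(\theta_if)\|\leq C\big(\|f\|+\|\db f\|\big).$$
This proves \eqref{garding}. For any pair $(a,b)$ for which it holds, we have
$$\|\db f\|^2\leq\|df\|^2\leq a\|f\|^2+b\|\db f\|^2.$$
Taking closures, $\DD(\db_{\min})=W_0^{1,2}(M)$ and both inequalities persist on this space. Th.~\ref{sobolev} now gives the first property. By (D), $\KF$ has discrete spectrum and $\mu_k\leq\lambda_k\leq a+b\mu_k$. Exponentiating and summing over $k$ completes the third property. The fourth follows from $\mu_k\geq(\lambda_k-a)/b$ and from \eqref{trace}, because $\Tr(e^{-t\KF})\leq e^{at/b}\Tr(e^{-(t/b)\LF})$.

Only $0=\mu_1<\mu_2$ is left. The kernel of $\KF$ consists of the holomorphic functions in $W^{1,2}(M)$, and it contains the constants. Suppose that it contains a nonconstant $f$, and put $\varphi:=\re f$. As $M$ is connected, $\varphi$ does not attain its supremum $s_0\in(-\infty,+\infty]$. For real $s<s_0$ the function $u_s:=\max(\varphi-s,0)$ is a nonzero element of $W^{1,2}(M)$.

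By (B), $\varphi$ is $\kappa_i$-harmonic on $M_i$. By \eqref{local}, applied to $\theta_iu_s$, we may test this equation against $\theta_i^2u_s$. We have $d\varphi=du_s$ on $\{\varphi>s\}$, while $d(\theta_i^2u_s)=0$ almost everywhere on the complement. Thus, in the metric $\kappa_i$,
$$0=\int_{M_i}\langle d\varphi,d(\theta_i^2u_s)\rangle=\int_{M_i}\langle du_s,d(\theta_i^2u_s)\rangle=\|d(\theta_iu_s)\|^2_{\kappa_i}-\|u_s\,d\theta_i\|^2_{\kappa_i}.$$
It follows that $\|du_s\|\leq\sum_i\|d(\theta_iu_s)\|\leq C\|u_s\|$, with $C$ independent of $s$. By the compact embedding of Th.~\ref{sobolev}, the functions $u_s/\|u_s\|$ converge in $L^2(M)$ to a unit vector along some sequence $s\uparrow s_0$. But at each point $x\in M$ they vanish as soon as $s\geq\varphi(x)$, so the limit is zero. This contradiction completes the proof.
\end{proof}

\end{document}
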